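\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CX}{\mathcal X}
\newcommand{\SE}{\mathscr E}
\newcommand{\SL}{\mathscr L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[Exact multiplicity one]{Multiplicity one for spherical varieties over finite fields:\\ the exceptional set and the limit law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a closed subgroup of a connected reductive group $G$ over $\mathbb F_q$. Chen, Shi and Tan characterized the connected spherical $H$ for which almost every irreducible representation of $G(\mathbb F_{q^n})$ has exactly one $H(\mathbb F_{q^n})$-fixed line. We remove both hypotheses on $H$ and make the conclusion exact. For every $q$, each Lusztig series off an explicit divisor has total multiplicity one. If $H$ is reductive, we compute the multiplicity of every nonsingular Deligne--Lusztig character: it is zero or a power of $2$, and it is $1$ precisely off that divisor. We also determine the limiting distribution of multiplicities for every connected spherical subgroup. There is no restriction on the characteristic.
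\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $G$ be a connected reductive group over $\mathrm k=\overline{\mathbb F}_q$, defined over $\mathbb F_q$ with Frobenius $F$. Let $H$ be an $F$-stable closed subgroup. For an irreducible representation $\pi$ of $G^{F^n}$, put $\mathrm m(\pi)=\dim\pi^{H^{F^n}}$.

Over local fields, many strongly tempered spherical pairs have total multiplicity one on each tempered $L$-packet \cite{WZ}. Over finite fields there are exceptions, as Reeder's computation for $\mathrm{SO}_{2a}\subset \mathrm{SO}_{2a+1}$ shows \cite{Ree}. Chen, Shi and Tan \cite{CST} therefore say that $(G,H)$ has the \emph{almost multiplicity-one property} if the proportion of $\pi$ with $\mathrm m(\pi)=1$ tends to $1$ as $n\to\infty$. For $H$ connected and spherical, they prove that this is equivalent to condition (2) of Theorem \ref{thm-criterion}. We address three questions left by their theorem. Are the hypotheses on $H$ needed? Which representations are exceptional, and what are their multiplicities? What happens when the criterion fails?

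The closest other work is that of Shi. Extending \cite{Lu,Ree}, the paper \cite{S1} writes the period of a Deligne--Lusztig character as a sum over geometric strata. The paper \cite{S2} allows twists by characters of $H$ and expresses the terms as traces on cohomological Weyl group modules. Under further hypotheses, which hold in large characteristic, it describes them by little Weyl groups. Here we evaluate the periods in closed form for the pairs of \cite{CST}. For all connected spherical $H$, we show in every characteristic that the generic periods count fixed points of a permutation.

\subsection{Main results and examples}
Fix an $F$-stable Borel pair $(B,T)$, with projection $\mathrm d:B\to T$, Weyl group $W$ and cocharacter lattice $Y$. Put $\CX=G/H$ and $\CB=G/B$. We identify $B$-orbits on $\CX$ with $H$-orbits on $\CB$ by $Bg^{-1}H\leftrightarrow HgB$. For the orbit $O$ of $gB$, put $T_O=\mathrm d(B\cap g^{-1}Hg)$. We call $O$ \emph{full} if $T_O$ is finite. For a simple root $\alpha$, an \emph{$\alpha$-line} is a fibre of $\CB\to G/P_\alpha$. All groups carry the reduced structure.

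\begin{thm}\label{thm-criterion}
For an arbitrary $F$-stable closed subgroup $H$, the following are equivalent.
\begin{itemize}
\item[(1)] $(G,H)$ has the almost multiplicity-one property.
\item[(2)] There is exactly one full orbit, and its stabilizers are trivial.
\item[(3)] $H$ has a dense orbit $O_0$ on $\CB$ with trivial stabilizers, and the stabilizer in $H$ of each line meeting $O_0$ is a torus.
\end{itemize}
They imply that $H$ is connected and spherical.
\end{thm}

The tori in (3) are one-dimensional. Let $\Theta\subset Y$ be the finite set of cocharacters that are $G$-conjugate to an isomorphism from $\Gm$ onto one of these tori. Let $T^*=\mathrm{Hom}(Y,\mathrm k^\times)$ be the dual torus, and for $\xi\in T^*$ put
$$\Theta_\xi=\{\lambda\in\Theta:\xi(\lambda)=1\}.$$
The Deligne--Lusztig characters $R_w(\xi)$ of $G^F$ are indexed by the pairs $(w,\xi)\in W\times T^*$ with $\xi\circ wF=\xi$. On $Y$ we have $wF=q\sigma$, where $\sigma$ has finite order and permutes $\Theta_\xi$. Put
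$$\mathrm P(w,\xi)=(-1)^{l(w)}\langle R_w(\xi),1\rangle_{H^F}.$$
Recall that $\xi$ is \emph{nonsingular} if $\xi(\alpha^\vee)\ne1$ for all roots $\alpha$. This holds whenever $(-1)^{l(w)}R_w(\xi)$ is irreducible. Our main theorem is the following.

\begin{thm}\label{thm-main}
Suppose that $(G,H)$ has the almost multiplicity-one property. The following hold for every $q$.
\begin{itemize}
\item[(a)] If $\Theta_\xi=\emptyset$, then $\mathrm P(w,\xi)=1$. Moreover, $\sum_\pi \mathrm m(\pi)=1$, where $\pi$ runs over any rational Lusztig series of $G^F$ whose semisimple label is geometrically conjugate to $\xi$.
\item[(b)] Let $H$ be reductive and $\xi$ nonsingular. Then $\Theta_\xi=\{\pm\lambda_1,\dots,\pm\lambda_k\}$ with $\lambda_1,\dots,\lambda_k$ linearly independent, and
$$\mathrm P(w,\xi)=\begin{cases}0&\text{if some $\sigma$-orbit in $\Theta_\xi$ contains a pair $\lambda,-\lambda$},\\
2^{\,\#(\Theta_\xi/\langle\sigma\rangle)/2}&\text{otherwise.}\end{cases}$$
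In particular, $\mathrm P(w,\xi)=1$ if and only if $\Theta_\xi=\emptyset$.
\end{itemize}
\end{thm}

This gives the exact rate of convergence. Let $\Delta\subset T^*/W$ be the image of the set of $\xi$ that are trivial on some coroot or on some element of $\Theta$.

\begin{cor}\label{cor-rate}
Suppose that $(G,H)$ has the almost multiplicity-one property, $H$ is reductive and $G$ has connected centre. Then the proportion of irreducible representations of $G^{F^n}$ with $\mathrm m(\pi)\ne1$ is $(c_n+o(1))q^{-n}$, where $c_n$ is the number of $F^n$-stable irreducible components of $\Delta$.
\end{cor}

\begin{exmp}
For reductive $H$, Section \ref{sec-reductive} shows that $\Theta$ consists of the conjugates of the primitive cocharacters $\lambda$ of $H$ with $\dim\mathfrak g/\mathfrak g^\lambda=2\dim\mathfrak h/\mathfrak h^\lambda+2$. For $(\mathrm{SO}_{2a+1}\times\mathrm{SO}_{2a},\mathrm{SO}_{2a})$ this gives $\Theta=\{\pm e_i\pm f_j\}$, and (b) is the case treated by Reeder. For $(\GL_{a+1}\times\GL_a,\GL_a)$ and its unitary form, $\Theta=\{\pm(e_i+f_j)\}$. If $a\ge2$, the exceptional proportion for these two pairs is asymptotic to $3q^{-n}$.
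\end{exmp}

\begin{exmp}
Reductivity cannot be dropped from (b). Let $H=\{\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)\}$, embedded diagonally in $\GL_2\times\GL_2$. Condition (3) holds. An irreducible principal series $\pi$ of $\GL_2(\mathbb F_q)$ restricts to $H^F$ with three distinct constituents, so $\mathrm m(\pi\boxtimes\pi^\vee)=3$.
\end{exmp}

Now let $H$ be any connected spherical subgroup. Let $\CC$ be the finite set of pairs $(O,\SE)$, where $O\subset\CX$ is a full orbit and $\SE$ is an irreducible $B$-equivariant local system on $O$. Pullback by $F$ defines a permutation $\varphi$ of $\CC$.

\begin{thm}\label{thm-law}
There is a permutation group $\Gamma$ on $\CC$, normalized by $\varphi$, such that for every $j\geq0$ the proportion of irreducible representations of $G^{F^n}$ with $\mathrm m(\pi)=j$ is
$$\frac{\#\{\gamma\in\Gamma:\gamma\varphi^n\text{ has exactly $j$ fixed points on }\CC\}}{\#\Gamma}+O(q^{-n}).$$
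The group $\Gamma$ is a quotient of $T^*[e]\rtimes W$ for some $e\ge1$. If $\CC\ne\emptyset$, then $\Gamma$ is transitive and $\dim\CX=\dim B$.
\end{thm}

The theorem of \cite{CST} corresponds to the case $\#\CC=1$.

\begin{exmp}
Let $q$ be odd. For $\mathrm{SL}_3/\mathrm{SO}_3$ and $\mathrm{Sp}_{2a}/\GL_a$, only the open orbit is full, and its stabilizer is $T[2]$. By the construction in Section \ref{sec-law}, $\Gamma$ is the group of affine maps of the dual of $T[2]$ whose linear part comes from $W$. In the first case $\Gamma=S_4$, so the multiplicities $0,1,2,4$ have densities $\frac38,\frac13,\frac14,\frac1{24}$. In the second case the multiplicity $2^j$ has density $2^{-j}c(a,j)/a!$, where $c(a,j)$ counts the permutations of $a$ letters with $j$ cycles.
\end{exmp}

\begin{rmk}
We do not determine all the individual multiplicities in a series with $\xi$ singular and $\Theta_\xi\neq\emptyset$. Nor do we prove a limit law for disconnected or non-spherical $H$. The set $\Theta$ is the analog of the set of weights built from colors in \cite{Sa}, which governs the local $L$-value of $\CX$; we do not use this analogy.
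\end{rmk}

\subsection{Structure of this paper}
Section \ref{sec-dl} collects facts from \cite{DL}. Section \ref{sec-hecke} expresses periods as traces on the Hecke modules of Lusztig--Vogan, Knop and Mars--Springer \cite{LV,Kn,MS}. The identity used there is a variant of Shintani descent as in \cite{DM}. Theorems \ref{thm-law} and \ref{thm-criterion} are proved in Section \ref{sec-law}, and Theorem \ref{thm-main}(a) in Section \ref{sec-series}.

Section \ref{sec-reductive} treats reductive $H$. The key point is Proposition \ref{prop-simplex}: the orbits contributing to a nonsingular $\xi$ are the faces of a single simplex. We deduce it by comparing two reduced expressions of the longest element of $W$ modulo $2$.

\subsection{Convention}
Let $p$ be the characteristic, $r=\dim T$, and $U$ the unipotent radical of $B$. We fix $\overline{\mathbb Q}_\ell\cong\mathbb C$ and an embedding $\mathrm k^\times\hookrightarrow\mathbb C^\times$. The reflection in a simple root $\alpha$ is written $s$. We say that $\xi$ \emph{kills} a subtorus of $T$ if it is trivial on its cocharacter lattice. A spherical subgroup has finitely many orbits on $\CB$ \cite[Corollary 2.6]{Kn}.

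For $x=gB\in\CB$, let $H_x$ be the stabilizer and put $\iota_x(h)=\mathrm d(g^{-1}hg)$. Thus $T_{Hx}=\iota_x(H_x)$, and $\iota_x$ embeds every torus of $H_x$ into $T$. If a torus $A$ fixes $x$ and $y$, then $\iota_x|_A$ and $\iota_y|_A$ are $W$-conjugate. If $x\neq y$ lie on an $\alpha$-line, then $\iota_y|_A=s\iota_x|_A$.

The letter $m$ always denotes a positive integer that is sufficiently divisible in terms of the finitely many objects under discussion, and $Q=q^m$. Let $\mathsf R$ be the ring of functions $a(m)=\sum n_i\beta_i^m$ of such $m$, with $n_i\in\mathbb Z$ and $\beta_i\in\mathbb C^\times$. By linear independence of exponentials, $\mathsf R$ is the group ring of $\mathbb C^\times/\{\text{roots of unity}\}$. Hence $a\mapsto a(0):=\sum n_i$ is a well-defined ring homomorphism.

\section{Preliminaries on Deligne--Lusztig Characters}\label{sec-dl}
In this section, we fix the parametrization and discard a negligible set of characters.

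\subsection{Parameters and series}
Choose generators $a_Q$ of the groups $\mathbb F_Q^\times$, compatible under the norms. Each $\xi\in T^*$ defines a character $\theta_\xi$ of $T^{F^m}$ by $\theta_\xi(\lambda(a_Q))=\xi(\lambda)$. For a fixed $t\in T$ we have $\theta_\xi(t)=1$, since $m$ is sufficiently divisible. The characters $\theta$ of $T^{wF}$ correspond to the solutions of $\xi\circ wF=\xi$ through $\theta\circ\mathrm{Nm}=\theta_\xi$, where $\mathrm{Nm}(t)=\prod_{i=0}^{m-1}(wF)^i(t)$. We use the following facts.

\begin{itemize}
\item[(D1)] \cite[6.8, 7.1, 7.5, 7.7]{DL} The product $\langle R_w(\xi),R_{w'}(\xi')\rangle$ is the number of $v\in W$ with $(w',\xi')=(v^{-1}wF(v),\xi\circ v)$. The degree of $(-1)^{l(w)}R_w(\xi)$ is $|G^F|_{p'}/|T^{wF}|$. The character of the regular representation is a linear combination of the $R_w(\xi)$, so every irreducible character occurs in one of them.
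\item[(D2)] \cite[5.7, 5.13, 6.3, 10.7]{DL} Let $G$ have connected centre. The Lusztig series are indexed by $(T^*/W)^F$. The stabilizer of $\xi$ in $W$ is generated by the reflections in the roots $\alpha$ with $\xi(\alpha^\vee)=1$. The average of $(-1)^{l(w)}R_w(\xi)$ over $\{w:\xi\circ wF=\xi\}$ is an irreducible character $\rho_\xi$. The average of $R_w(\xi)$ is, up to sign, an irreducible character $\rho'_\xi$.
\item[(D3)] \cite[Proposition 11.7]{Bo} Let $G\subset\widetilde G$ be a regular embedding, so that $\widetilde G$ has connected centre and the same derived group. A rational series of $G^F$ is the set of constituents of the restrictions of the members of a series of $\widetilde G^F$ whose label lifts the given one.
\end{itemize}

\subsection{Generic parameters}
Let $\Lambda\subset Y\setminus\{0\}$ be a finite set, stable under $W$ and $q^{-1}F$. Assume that it contains the coroots, and a nonzero element of $(v-1)Y$ for each $v\ne1$ in $W$. Call $\xi$ \emph{generic} if $\xi(\lambda)\ne1$ for all $\lambda\in\Lambda$. We enlarge $\Lambda$ when convenient.

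\begin{lem}\label{lem-generic}
For each $w$, the equation $\xi\circ wF^n=\xi$ has $q^{nr}(1+O(q^{-n}))$ solutions, of which $O(q^{n(r-1)})$ are not generic. The generic pairs $(w,\xi)$ give irreducible characters $(-1)^{l(w)}R_w(\xi)$ of $G^{F^n}$, of degree $q^{n\dim\CB}(1+O(q^{-n}))$. Each of these arises from exactly $\#W$ pairs, and only $O(q^{n(r-1)})$ irreducible characters are missed.
\end{lem}
\begin{proof}
Write $wF^n=q^n\sigma$; the automorphism $\sigma$ lies in a fixed finite group. There are $|\det(q^n\sigma-1)|$ solutions. A solution trivial on $\lambda$ factors through $Y'=Y/\sum_i\mathbb Z\sigma^i\lambda$. This group has rank less than $r$, so the cokernel of $q^n\sigma-1$ on $Y'$ has order $O(q^{n(r-1)})$. The rest follows from (D1), because a generic $\xi$ has trivial stabilizer in $W$ and each $R_w(\xi)$ has at most $\#W$ constituents.
\end{proof}

\section{Periods and Hecke Operators}\label{sec-hecke}
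In this section, $H$ is connected and spherical, and orbits are viewed in $\CX$.

\subsection{Local systems on orbits}\label{subsec-local}
We recall the setting of \cite{MS}. Let $V(\xi)$ be the space of functions $f$ on $\CX^{F^m}$ with $f(by)=\theta_\xi(\mathrm d(b))f(y)$ for $b\in B^{F^m}$. Let $\SL_\xi$ be the Kummer local system on $T$ with trace function $\theta_\xi$. It is defined by a character $\chi_\xi$ of $T[N]$, where $N$ is prime to $p$ and $\xi^N=1$.

Let $\mathcal S(\xi)$ be the set of pairs $c=(O,\SE)$, where $\SE$ is an irreducible $(B,\mathrm d^*\SL_\xi)$-equivariant local system on the orbit $O$. Put $B_N=\{(b,t)\in B\times T:\mathrm d(b)=t^N\}$, a connected group. For $y\in O$, these local systems correspond to the irreducible representations of $\pi_0((B_N)_y)$ on which $T[N]$ acts by $\chi_\xi$. They exist exactly when $\xi$ kills $T_O^\circ$.

Let $f_c$ be the trace function of $\SE$, extended by zero, with $F^m$ acting trivially on the stalk at a base point. Since $m$ is sufficiently divisible, $f_c$ does not depend on the base point, and $f_c\circ F=f_{F^*c}$. By Lang's theorem, the $B_N^{F^m}$-orbits on $O^{F^m}$ correspond to the conjugacy classes of $\pi_0((B_N)_y)$, and the values of $f_c$ are the corresponding character values. Hence the $f_c$ form a basis of $V(\xi)$. If $O$ is full, then $(B_N)_y^\circ$ is unipotent, so Schur orthogonality shows that the $f_c$ supported on $O$ are orthogonal for the counting measure, with
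\begin{equation}\label{eq-norm}
\|f_c\|^2=|T^{F^m}|\,Q^{\dim O-r}.
\end{equation}

Define $F^*f=f\circ F$, and define $I_w:V(\xi)\to V(\xi\circ w)$ by
$$(I_wf)(y)=|U^{F^m}|^{-1}\sum_{h\in(U\dot wU)^{F^m}}f(hy).$$
The choice of the lift $\dot w$ does not matter for our $m$. We have $I_{ww'}=I_{w'}I_w$ when lengths add. If $\xi(\alpha^\vee)\ne1$, the usual computation in $\mathrm{SL}_2$ gives $I_s^2=Q$. The adjoint of $I_s$ is $I_s$, so $Q^{-1/2}I_s$ is then an isometry.

Let $c=(O,\SE)\in\mathcal S(\xi)$, $c'=(O',\SE')\in\mathcal S(\xi\circ s)$ and $y\in O'$. Put
$$D=\{h\in U\backslash U\dot sU:hy\in O\}\subset\mathbb A^1,$$
and let $\SE_D$ be the pullback of $\SE$. The group $S=(B_N)_y$ acts on $D$ by $h\mapsto s(\mathrm d(b))hb^{-1}$, and compatibly on $\SE_D$. By the Grothendieck trace formula, $I_sf_c$ is the trace function of an equivariant complex with stalk $R\Gamma_c(D,\SE_D)$ at $y$. So the coefficient of $f_{c'}$ in $I_sf_c$ is
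\begin{equation}\label{eq-coeff}
a_{c',c}(m)=\sum_{i=0}^2(-1)^i\,\mathrm{Tr}\bigl(F^m,\mathrm{Hom}_S(\SE'_y,H^i_c(D,\SE_D))\bigr).
\end{equation}
In particular, the matrices of all the $I_w$ have entries in $\mathsf R$.

\subsection{A trace formula}
\begin{prop}\label{prop-trace}
If $\xi\circ wF=\xi$, then $\langle R_w(\xi),1\rangle_{H^F}$ is the value at $0$ of $\mathrm{Tr}(F^*I_w,V(\xi))\in\mathsf R$. The same holds with $F^n$ in place of $F$.
\end{prop}
\begin{proof}
Let $\theta$ be the character of $T^{wF}$ given by $\xi$. Put
$$\widetilde Z=\{g\in G:g^{-1}F(g)\in U\dot wU\},\qquad Z=\{(y,h)\in\CX\times U\dot wU:y=hF(y)\}.$$
The variety $\widetilde Z$ is a $U$-torsor over the Deligne--Lusztig variety defining $R_w(\xi)$. The map $(x,g)\mapsto(g^{-1}x,g^{-1}F(g))$ identifies $(\CX^F\times\widetilde Z)/G^F$ with $Z$. The group $T^{wF}$ acts on $Z$ by $(y,h)t=(t^{-1}y,t^{-1}hF(t))$. As $\CX^F=G^F/H^F$, the period is the Euler characteristic of the $\theta$-part of $H_c^\bullet(Z)$. Replacing $\theta$ by $\theta^{-1}$ does not change it, by complex conjugation. By the Lefschetz formula it therefore equals $a(0)$, where
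$$a(m)=|T^{wF}|^{-1}\sum_{t\in T^{wF}}\theta(t)\,\#\{z\in Z:F^mz=zt\}.$$

Given $u\in T^{F^m}$, write $u=\tau^{-1}\cdot wF(\tau)$ with $\tau\in T$. Then $\mathrm{Nm}(u)=\tau^{-1}F^m(\tau)$. For $t=\mathrm{Nm}(u)^{-1}$, the map $(y,h)\mapsto(\tau^{-1}y,\tau^{-1}hF(\tau))$ is a bijection from $\{z:F^mz=zt\}$ onto
$$Z_u=\{(y,h)\in\CX^{F^m}\times(Uu\dot wU)^{F^m}:y=hF(y)\}.$$
Since $\mathrm{Nm}$ is surjective, $a(m)=|T^{F^m}|^{-1}\sum_u\theta_\xi(u)^{-1}\#Z_u$.

Now compose the averaging projection onto $V(\xi)$ with $F^*I_w$, and compute the trace in the basis of delta functions on $\CX^{F^m}$. The result is $a(m)/Q^{\dim U}$, whose value at $0$ is $a(0)$.
\end{proof}

\section{The Limit Law and the Criterion}\label{sec-law}
In this section, we prove Theorems \ref{thm-law} and \ref{thm-criterion}.

\subsection{A permutation action}
Let $H$ be connected and spherical. Let $\CC(\xi)\subset\mathcal S(\xi)$ consist of the pairs with $O$ full, so that $\CC=\CC(1)$. Enlarge $\Lambda$ to contain a cocharacter of every infinite $T_O$. Then $\mathcal S(\xi)=\CC(\xi)$ for generic $\xi$.

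\begin{lem}\label{lem-perm}
Let $\xi$ be generic and $c=(O,\SE)\in\CC(\xi)$. There is exactly one $c'=(O',\SE')$ with $a_{c',c}\ne0$. It satisfies $a_{c',c}(0)=(-1)^{1+\dim O-\dim O'}$.
\end{lem}
\begin{proof}
Put $i(c')=1+\dim O-\dim O'$ and $b_{c'}=Q^{-i(c')/2}a_{c',c}$. By \eqref{eq-norm} and the isometry, $\sum_{c'}b_{c'}\overline{b_{c'}}=1$ in $\mathsf R$. Expand each $b_{c'}$ in the basis of the group ring, and let $\varrho$ be the largest modulus of a basis element that occurs. The coefficient of $\varrho^{2}$ in $\sum b_{c'}\overline{b_{c'}}$ is the sum of the squares of the coefficients of all terms of modulus $\varrho$. So $\varrho=1$, and there is one such term, with coefficient $\pm1$. The same argument applies to the smallest modulus. Thus exactly one $a_{c',c}$ is nonzero, and it equals $\pm\beta^m$ with $|\beta|=q^{i/2}$, where $i=i(c')$.

The orbits $O$ and $O'$ lie in one $P_\alpha$-orbit, so $i\in\{0,1,2\}$. The Frobenius eigenvalues on $H_c^0$ and $H^2_c$ in \eqref{eq-coeff} have modulus $1$ and $Q$ respectively. Those on $H^1_c$ have modulus at most $Q^{1/2}$ \cite[3.3.1]{De}. So for $i=1,2$ the term $\beta^m$ can only come from $H^i_c$. If $i=0$, then $D$ is finite and only $H^0_c$ occurs. In all cases the sign is $(-1)^i$.
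\end{proof}

Choose $e\ge1$ such that, for every full orbit $O=By$, the formula $\nu_O(by)=\mathrm d(b)^e$ defines a morphism $O\to T$. For $\eta\in T^*$ put
$$\eta\cdot(O,\SE)=(O,\SE\otimes\nu_O^*\SL_\eta).$$
This does not depend on $y$. It defines an action of $T^*$ on $\bigsqcup_\xi\CC(\xi)$, in which $\eta$ maps $\CC(\xi)$ onto $\CC(\xi\eta^e)$.

\begin{lem}\label{lem-twist}
For $c\in\CC(\xi)$ and $c'\in\CC(\xi\circ s)$, we have $a_{(\eta\circ s)\cdot c',\,\eta\cdot c}(0)=a_{c',c}(0)$.
\end{lem}
\begin{proof}
Use the notation of \eqref{eq-coeff}, with $\xi^N=\eta^N=1$. The map $\nu:D\to T$, $h\mapsto\nu_O(hy)$, is $S$-invariant, because $\mathrm d(b)^e=1$ for $(b,t)\in S$. Let $\mathscr M=\mathrm{Hom}_S(\SE'_y,R\nu_!\SE_D)$. Then $a_{c',c}(0)=\chi_c(T,\mathscr M)$.

Twisting $c$ by $\eta$ tensors $R\nu_!\SE_D$ with $\SL_\eta$, on which $(b,t)\in S$ acts by $\chi_\eta(s(t)^e)$. Twisting $c'$ by $\eta\circ s$ tensors $\SE'_y$ with the same character of $S$. So the left-hand side is $\chi_c(T,\mathscr M\otimes\SL_\eta)$. The support of $\mathscr M$ has dimension at most one, and $\SL_\eta$ is tame of rank one. The two Euler characteristics agree by the Grothendieck--Ogg--Shafarevich formula.
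\end{proof}

For generic $\xi$, write $J_sc=c'$ in the situation of Lemma \ref{lem-perm}. The maps $J_s$ satisfy $J_s^2=1$ and the braid relations, by the corresponding relations for the $I_s$. Every $T^*$-orbit in $\bigsqcup_\xi\CC(\xi)$ meets the generic part. By Lemma \ref{lem-twist}, we therefore obtain permutations $J_w$ of the whole set, giving a right action of $W$ normalized by $\varphi=F^*$. They satisfy
\begin{equation}\label{eq-equiv}
J_w(\eta\cdot c)=(\eta\circ w)\cdot J_wc,\qquad\varphi(\eta\cdot c)=(\eta\circ F)\cdot\varphi c.
\end{equation}
Let $\Gamma$ be the group of permutations of $\CC$ generated by $T^*[e]$ and the $J_w$.

\subsection{The limit law}
\begin{proof}[Proof of Theorem \ref{thm-law}]
Let $\xi$ be generic with $\xi\circ wF^n=\xi$. By Proposition \ref{prop-trace} and Lemma \ref{lem-perm}, the multiplicity of $(-1)^{l(w)}R_w(\xi)$ is the number of fixed points of $\varphi^nJ_w$ on $\CC(\xi)$. Indeed, at a fixed point the signs along a reduced word multiply to $(-1)^{l(w)}$.

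Choose $\eta$ with $\eta^e=\xi$, and put $\gamma=(\eta\circ wF^n)\eta^{-1}\in T^*[e]$. By \eqref{eq-equiv}, the multiplicity is the number of fixed points of $\gamma\varphi^nJ_w$ on $\CC$. Let $\eta$ run over the finite group $\{\eta:\eta^e\circ wF^n=\eta^e\}$. The homomorphism $\eta\mapsto\xi$ maps this group onto the set of all solutions $\xi$. The homomorphism $\eta\mapsto\gamma$ maps it onto $T^*[e]$, since $wF^n-1$ is surjective on $T^*$. So both $\xi$ and $\gamma$ are uniformly distributed. Averaging over $w$ and using Lemma \ref{lem-generic} gives the formula.

Let $t$ be the number of $\Gamma$-orbits on $\CC$, and let $n\to\infty$ with $\varphi^n=1$ on $\CC$. By Burnside's lemma, the generic characters have mean multiplicity $t+o(1)$. Hence
$$\#\CX^{F^n}=\sum_\pi\mathrm m(\pi)\dim\pi\ge(t+o(1))q^{n\dim B}.$$
As $\CX$ is irreducible of dimension at most $\dim B$, we get $t\le1$, and $t=1$ forces $\dim\CX=\dim B$.
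\end{proof}

\subsection{Arbitrary subgroups}
From now on, orbits are viewed in $\CB$. We use the following observation.
\begin{itemize}
\item[$(*)$] If the orbit $Hx$ is not dense, some line $L$ through $x$ meets it in a finite set. The stabilizer $K$ of $L$ in $H$ then satisfies $K^\circ\subset H_x$.
\end{itemize}
Indeed, otherwise the closure of $Hx$ would be a union of $\alpha$-lines for every $\alpha$, hence all of $\CB$. Note that $H_y\subset K$ for all $y\in L$. So if $Hx$ is full, every orbit meeting $L$ is full.

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
By $(*)$, a unique full orbit is dense.

(1)$\Rightarrow$(2). We first show that the tori $T_O^\circ$ form a finite set. Let $A$ be a maximal torus of $H_x$. After conjugation, $A$ lies in a fixed maximal torus $T_H$ of $H$. The centre $Z$ of $Z_G(A)$ fixes $x$, so $A=(T_H\cap Z)^\circ$. There are finitely many possibilities for $Z_G(A)$, hence for $A$ and for $\iota_x(A)=T_O^\circ$.

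We now follow the Mackey argument of \cite{CST}. The multiplicity of the principal series of a character $\theta$ of $T^{F^n}$ is the number of $H^{F^n}$-orbits of points $x\in\CB^{F^n}$ such that $\theta\circ\iota_x$ is trivial on $H_x^{F^n}$. By (1) and Lemma \ref{lem-generic}, it is $1$ for almost all $\theta$. The group $\iota_x(H_x^{F^n})$ contains $(T_O^\circ)^{F^n}$, as one sees from an $F^n$-stable maximal torus of $H_x$. So if no orbit were full, the multiplicity would be $0$ for almost all $\theta$. If $O$ and $O'$ were distinct full orbits, it would be at least $2$ for sufficiently divisible $n$ and all $\theta$ trivial on the finite group $T_OT_{O'}$. These form a positive proportion. Hence there is a unique full orbit, and $H$ is spherical.

For sufficiently divisible $n$, condition (1) and Lemma \ref{lem-generic} give
$$(1+o(1))\frac{q^{n\dim\CX}}{\#\pi_0(H)}=\frac{|G^{F^n}|}{|H^{F^n}|}=\sum_\pi\mathrm m(\pi)\dim\pi\ge(1+o(1))q^{n\dim B}.$$
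So $H$ is connected and $\dim\CX=\dim B$. Theorem \ref{thm-law}, with $\varphi^n=1$ and $\gamma=1$, now gives $\#\CC=1$. The stabilizers on the dense orbit are therefore connected and finite, hence trivial.

(2)$\Rightarrow$(1). The full orbit is dense, hence irreducible, and $H$ acts freely on it. So $H$ is connected and spherical, and $\#\CC=1$. Apply Theorem \ref{thm-law}.

(2)$\Rightarrow$(3). The stabilizer of a line meeting $O_0$ acts simply transitively on an open subset of that line. So it is connected of dimension one. If it were unipotent, its fixed point on the line would lie in a second full orbit.

(3)$\Rightarrow$(2). Suppose there is a full orbit $Hx\ne O_0$, and take one of maximal dimension. Choose $L$ as in $(*)$. A general point of $L$ lies in a full orbit of larger dimension, hence in $O_0$. So $K$ is a one-dimensional torus contained in $H_x$, a contradiction.
\end{proof}

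\section{Multiplicity One in Lusztig Series}\label{sec-series}
In this section, we prove Theorem \ref{thm-main}(a).

\subsection{Lines}\label{subsec-lines}
We recall the rank one analysis of \cite[Section 3]{Kn}. Let $H$ be spherical with connected stabilizers on the open orbit. Then all stabilizers of points and lines are connected. Indeed, the stabilizer $K$ of a line has an irreducible open orbit $Ky$ on it, so $K$ is connected as soon as $H_y$ is. In the situation of $(*)$ this gives $H_x=K$, and we conclude by induction on the codimension.

According to the image of $K$ in $\PGL_2$, an $\alpha$-line $L$ has one of three types.
\begin{itemize}
\item[(G)] The image is $\PGL_2$, and $L$ lies in one orbit $O$. Then $T_O\supset\alpha^\vee(\Gm)$, since the derived group of $K$ also maps onto $\PGL_2$.
\item[(U)] The image is solvable and contains $\mathbb G_a$. Then $L$ meets an orbit $O$ in $\mathbb A^1$ and an orbit $O'$ in a point. A maximal torus of $K$ fixes a point of each part, so $T_{O'}=sT_O$.
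\item[(T)] The image is a torus. Then $L$ meets an orbit $O$ in $\Gm$ and two distinct \emph{special} orbits $O^\pm$ in a point each. We have $T_{O^-}=sT_{O^+}$, and $T_O=T_{O^+}\cap\ker\alpha$ has codimension one in $T_{O^+}$.
\end{itemize}

Let $x$ lie outside the open orbit, and let $A$ be a maximal torus of $H_x$. A line as in $(*)$ contains a point $y$ of a larger orbit such that $A$ (in type U), or a subtorus of codimension one in $A$ (in type T), is a maximal torus of $H_y$. Repeating this, we reach the open orbit. We call this process \emph{raising}.

\subsection{Parameters off the divisor}
In the rest of the paper, $(G,H)$ has the almost multiplicity-one property. All lines meeting $O_0$ have type T. By the above list, the set of tori $T_O$ is $W$-stable. Raising then shows that $\Theta$ is the set of generators of the cocharacter lattices of the one-dimensional $T_O$. It also shows that every $T_O$ with $O\ne O_0$ contains the image of an element of $\Theta$.

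As the stabilizers are connected, $\mathcal S(\xi)$ is identified with
$$\Sigma(\xi)=\{O:\xi\text{ kills }T_O\},$$
and the local systems are tame of rank one. We write $f_O$ for the basis vectors. In \eqref{eq-coeff}, $D$ is the intersection of $O$ with an $\alpha$-line from which one point of $O'$ has been removed. The value of the coefficient at $0$ is $\chi_c(D)$. So, for every $\xi$, the value at $0$ of $I_s$ is given by
\begin{equation}\label{eq-zero}
\text{(G)}\ f_O\mapsto f_O;\qquad
\text{(U)}\ f_O\mapsto f_{O'},\ f_{O'}\mapsto f_O;\qquad
\text{(T)}\ f_O\mapsto-f_O,\ f_{O^\pm}\mapsto f_{O^\mp}+f_O.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}(a)]
If $\Theta_\xi=\emptyset$, then $\Sigma(\xi\circ v)=\{O_0\}$ for all $v\in W$. Each $I_s$ has value $-1$ at $0$, so $\mathrm P(w,\xi)=1$ by Proposition \ref{prop-trace}.

Suppose that $G$ has connected centre. Let $\psi$ be the part of $\mathrm{Ind}_{H^F}^{G^F}1$ lying in the series of $\xi$. By (D1) and (D2), $\langle\rho_\xi,R_w(\xi)\rangle=(-1)^{l(w)}$. So $\psi-\rho_\xi$ is orthogonal to all Deligne--Lusztig characters, and hence to $\rho_\xi$ and to the regular representation. Thus $\psi$ contains $\rho_\xi$ and has the same degree, so $\psi=\rho_\xi$.

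In general, take a regular embedding $G\subset\widetilde G$. The pair $(\widetilde G,H)$ has the same flag variety, so it satisfies (3) with the same $\Theta$. Exactly one member $\widetilde\pi$ of the series of $\widetilde G^F$ in (D3) has a nonzero $H^F$-fixed vector, and $\mathrm m(\widetilde\pi)=1$. By (D3), exactly one member $\pi$ of the given series of $G^F$ has such a vector, and $\mathrm m(\pi)=1$.
\end{proof}

\section{Reductive Subgroups}\label{sec-reductive}
In this section, $H$ is moreover reductive. Statements about orbits do not depend on the $\mathbb F_q$-structure, so we may enlarge $\mathbb F_q$ when proving them.

Let $A\subset H$ be a torus. Put $G_A=Z_G(A)$ and $H_A=Z_H(A)$; these groups are connected and reductive. The components of $\CB^A$ are the fibres of $x\mapsto\iota_x|_A$, and each is a copy of the flag variety of $G_A$.

The group $H_A$ has finitely many orbits on $\CB^A$. Indeed, if $hx\in\CB^A$, we may choose $h$ so that $h^{-1}Ah$ lies in a fixed maximal torus of $H_x$. Only finitely many homomorphisms from $A$ to that torus arise by conjugation, and each determines the coset $H_Ah$.

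Since $\dim H=\dim\CB$, the generic stabilizers of $H_A$ on $\CB^A$ have dimension
\begin{equation}\label{eq-delta}
\delta(A):=\dim H_A-\dim\CB^A=\tfrac12\dim\mathfrak g/\mathfrak g^A-\dim\mathfrak h/\mathfrak h^A .
\end{equation}
In particular $\delta(A)\ge\dim A$. We call $A$ \emph{tight} if equality holds.

\subsection{Vertices}
Call $O$ a \emph{vertex} if $\dim T_O=1$. For $\lambda\in Y$, put
$$\mathrm h(\lambda)=\sum_{\beta>0}\operatorname{sgn}\langle\beta,\lambda\rangle,$$
the sum being over the positive roots. We have $\mathrm h(s\lambda)=\mathrm h(\lambda)-2\operatorname{sgn}\langle\alpha,\lambda\rangle$, and $\mathrm h(w_0\lambda)=-\mathrm h(\lambda)$ for the longest element $w_0$.

\begin{lem}\label{lem-vertex}
Let $Hx$ be a vertex, $A\cong\Gm$ a maximal torus of $H_x$, and $\lambda_x=\iota_x|_A\in Y$. Then $A$ is tight, $Z_{H_x}(A)=A$, and $\mathrm h(\lambda_x)$ is odd. Moreover, $Hx$ is a special orbit of an $\alpha$-line of type T if and only if $\mathrm h(\lambda_x)$ and $\mathrm h(s\lambda_x)$ have opposite signs.
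\end{lem}
\begin{proof}
As $H$ is reductive, $A$ has the same number $d$ of positive and of negative weights on $\mathfrak h$. Call $y\in\CB^A$ \emph{good} if $A$ is a maximal torus of $H_y$. If $y$ is good and $\langle\alpha,\lambda_y\rangle\ne0$, then the other $A$-fixed point $y'$ on the $\alpha$-line through $y$ is good, and $\lambda_{y'}=s\lambda_y$. Call $y\to y'$ a \emph{move}.

Suppose that the line of a move has type T. Then its open part is full, so it lies in $O_0$, and $H_y=H_{y'}=A$. The positive and negative unipotent subgroups of $H$ defined by $A$, and the group $H_A$, have orbits through $y$ of dimensions $d$, $d$ and $\dim\CB-2d-1$. So $A$ has at least $d$ positive weights and at least $d$ negative weights on the tangent space of $\CB$ at $y$, and at most $2d+1$ nonzero ones. These weights are the $-\langle\beta,\lambda_y\rangle$ with $\beta>0$. Hence $|\mathrm h(\lambda_y)|\le1$, and likewise for $y'$. The two values differ by $2$, so they are $1$ and $-1$. It follows that exactly $2d+1$ positive roots are nonzero on $\lambda_y$.

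Raising $x$ shows that such a move exists. So exactly $2d+1$ positive roots are nonzero on each $W$-conjugate of $\lambda_x$. Thus $\mathrm h(\lambda_x)$ is odd and $\delta(A)=1$.

Move from $x$ until the cocharacter is dominant, and also until it is antidominant. This gives a chain of $2d+1$ moves through $x$ along which $\mathrm h$ decreases from $2d+1$ to $-2d-1$. Any given move at $x$ can be included in such a chain, possibly reversed. Let $\kappa(y)$ be the number of positive weights minus the number of negative weights of $A$ on $\mathrm{Lie}\,H_y$. Then $|\kappa(y)|\le d$.

Consider a move $y\to y'$ of the chain, so that $\langle\alpha,\lambda_y\rangle>0$. The stabilizer $K$ of its line is generated by its positive part $K_+$, its negative part $K_-$, and $Z_K(A)$. The group $K_+$ fixes $y$, the group $K_-$ fixes $y'$, and $Z_K(A)$ fixes both. Hence
$$Z_{H_y}(A)=Z_K(A)=Z_{H_{y'}}(A),\qquad\kappa(y)-\kappa(y')=\dim K_+y'+\dim K_-y.$$
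The last number is positive unless $K$ fixes both points, that is, unless the line has type T. Since $\kappa$ cannot decrease $2d+1$ times, some move of the chain has type T. It must be the move from $\mathrm h=1$ to $\mathrm h=-1$. This proves the last assertion. It also gives $Z_{H_x}(A)=A$, because this centralizer is constant along the chain.
\end{proof}

For $A$ as in the lemma, the pair $(G_A/A,H_A/A)$ again satisfies condition (2) of Theorem \ref{thm-criterion}. Indeed, the points of $\CB^A$ whose orbits are full for this pair are the good points. They have trivial stabilizer in $H_A/A$, and their orbits are open because $A$ is tight. This allows induction on $r$.

\subsection{Faces}
\begin{lem}\label{lem-classify}
Send $Hx$ to $(A,\iota_x|_A)$, where $A$ is a maximal torus of $H_x$. This is a bijection from the set of orbits onto the set of $H$-conjugacy classes of pairs $(A,\iota)$, where $A$ is tight and $\iota:A\to T$ is induced by conjugation in $G$.
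\end{lem}
\begin{proof}
We claim that $Z_{H_x}(A)=A$. This is clear if $x\in O_0$. Otherwise raising shows that $A$ contains a torus $A_1$ as in Lemma \ref{lem-vertex}, and the claim follows by induction from $(G_{A_1}/A_1,H_{A_1}/A_1)$.

Hence $\dim H_Ax=\dim H_A-\dim A\ge\dim\CB^A$. So $A$ is tight, and $H_Ax$ is the open orbit in the component of $\CB^A$ given by $\iota_x|_A$. This proves injectivity. Conversely, if $A$ is tight, it is a maximal torus of $H_x$ for general $x$ in any component of $\CB^A$.
\end{proof}

We write $O=(A,\iota)$, so that $T_O=\iota(A)$. The group $W$ acts on orbits by $v(A,\iota)=(A,v\iota)$. This is Knop's action \cite{Kn}; compare its description by tori in \cite{Res}. The \emph{faces} of $O$ are the orbits $(A',\iota|_{A'})$ with $A'\subset A$ tight. A face $O'$ of $O$ is determined by the subtorus $T_{O'}\subset T_O$. Every orbit other than $O_0$ has a vertex among its faces. In the notation of Section \ref{subsec-lines}, we have $sO=O$ in type G and $sO=O'$ in type U. In type T we have $sO^+=O^-$, and $O=sO$ is a face of $O^\pm$.

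Let $\Pi_O$ be the product of the positive roots that are nontrivial on $T_O$, viewed as a polynomial on $X_*(T_O)\otimes\mathbb R$.

\begin{lem}\label{lem-boolean}
Suppose that $T_O$ has dimension $k$ and contains the image of no coroot. Then $O$ has exactly $k$ vertices, whose cocharacters form a basis of $X_*(T_O)\otimes\mathbb R$. The tori of the faces of $O$ are the coordinate subtori for this basis. In the corresponding coordinates, $\Pi_O=c\,x_1\cdots x_k\,g^2$ for a real constant $c$ and a real polynomial $g$.
\end{lem}
\begin{proof}
Let $O=Hx=(A,\iota)$. For a subtorus $A'\subset A$ of codimension one, let $a(A')$ and $b(A')$ count the nonzero weights of $A$ on $\mathfrak g$ and on $\mathfrak h$ that are trivial on $A'$. Put $\mu(A')=a(A')/2-b(A')$. By \eqref{eq-delta}, every subtorus $A''\subset A$ satisfies
\begin{equation}\label{eq-mu}
\delta(A'')=\sum_{A'\not\supset A''}\mu(A').
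\end{equation}
In particular $\sum\mu(A')=k$, and $\mu(A')=k-\delta(A')\le1$.

We claim that $\mu(A')\ge0$. Let $H'=H_{A'}$ act on the component of $\CB^{A'}$ through $x$. Its stabilizers are centralizers of tori in connected groups, so Section \ref{subsec-lines} applies. Raising $x$ gives a point $y$ of the open $H'$-orbit such that a maximal torus of $H'_y$ lies in $A$. Then $\iota_y(H'_y)$ lies in a $W$-conjugate of $T_O$, so no line through $y$ has type G.

The complement of $H'y$ has pure codimension one, because the open Borel orbit in $G_{A'}/H'$ is affine. This divisor meets every line through $y$ and contains none of them, so it is ample. Thus $H'y$ is affine. An affine homogeneous space of a reductive group has reductive stabilizers \cite{Ri}. So the connected solvable group $H'_y$ is a torus, and $\delta(A')=\dim H'_y\le k$. This proves the claim.

Hence $\mu=1$ on exactly $k$ subtori, and $\mu=0$ on the others. By \eqref{eq-mu}, the identity component of their intersection has $\delta=0$, so it is trivial. They are therefore the coordinate hyperplanes of a basis. By \eqref{eq-mu} again, the tight subtori are exactly the coordinate subtori. Finally, $\Pi_O$ vanishes along $A'$ to order $a(A')/2=\mu(A')+b(A')$, and $b(A')$ is even because $H$ is reductive.
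\end{proof}

\subsection{Nonsingular parameters}
Let $\xi$ be nonsingular. We need the exact matrix of $I_s:V(\xi)\to V(\xi\circ s)$. Orbits in $\Sigma(\xi)$ contain no line of type G.

On a line of type T, at most one special orbit lies in $\Sigma(\xi)$. Indeed, $T_{O^+}\cap\ker\alpha$ is connected, so $\langle\alpha,\lambda\rangle$ is a power of $p$ for some cocharacter $\lambda$ of $T_{O^+}$. If $\xi$ killed both $T_{O^+}$ and $T_{O^-}$, it would be trivial on $\lambda-s\lambda=\langle\alpha,\lambda\rangle\alpha^\vee$, hence on $\alpha^\vee$.

The matrix is as follows.
\begin{equation}\label{eq-exact}
\begin{array}{lll}
\text{(U)}& I_sf_{O'}=f_O,& I_sf_O=Qf_{O'};\\
\text{(T)},\ O^+\in\Sigma(\xi)& I_sf_{O^+}=f_{O^-}+f_O,& I_sf_O=-f_O+(Q-1)f_{O^-};\\
\text{(T)},\ O^\pm\notin\Sigma(\xi)& I_sf_O=af_O,& a\in\mathsf R,\ a(0)=-1.
\end{array}
\end{equation}
In the first two rows, the left formula holds because the sum defining $I_s$ has at most one nonzero term at each point. The right formula follows from the left one for $\xi\circ s$ and from $I_s^2=Q$. The last row follows from \eqref{eq-zero}.

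\begin{lem}\label{lem-two}
Any two distinct vertices $O_1,O_2\in\Sigma(\xi)$ are faces of a common member of $\Sigma(\xi)$.
\end{lem}
\begin{proof}
Suppose not. Let $\lambda_i$ generate $X_*(T_{O_i})$. Choose $1=v_0,v_1,\dots,v_t=w_0$ with $l(v_j)=j$ and $v_j=s_jv_{j-1}$, where $s_j$ is the reflection in a simple root $\alpha_j$. Then $I_{w_0}=I_{s_t}\cdots I_{s_1}$. The space reached after $j$ steps has the basis $f_{v_jO}$, $O\in\Sigma(\xi)$.

Call $j$ an \emph{$i$-step} if $\mathrm h(v_{j-1}\lambda_i)$ and $\mathrm h(v_j\lambda_i)$ have opposite signs. The number $n_i$ of $i$-steps is odd, since these values are never zero and $\mathrm h(w_0\lambda_i)=-\mathrm h(\lambda_i)$. By Lemma \ref{lem-vertex}, $j$ is an $i$-step exactly when $v_{j-1}O_i$ is a special orbit of the $\alpha_j$-lines meeting $O_0$. At most one special orbit occurs in the basis, so no $j$ is both a $1$-step and a $2$-step.

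Let $a\in\mathsf R$ be the coefficient of $f_{w_0O_2}$ in $I_{w_0}f_{O_1}$. By \eqref{eq-exact}, it is a sum over sequences in $\Sigma(\xi)$ from $O_1$ to $O_2$. At each step a sequence does one of three things:
\begin{itemize}
\item it stays, with a factor whose value at $0$ is $\pm1$;
\item it passes to a face whose torus has codimension one, with factor $1$;
\item it makes the reverse passage, with factor $Q-1$.
\end{itemize}
The last two kinds occur equally often, and at least once. So $a=(Q-1)b$ for a unique $b\in\mathsf R$. Modulo $2$, the integer $b(0)$ counts the sequences in which each of these two kinds occurs exactly once. By our assumption, such a sequence must go from $O_1$ to $O_0$ and then to $O_2$. Hence $b(0)\equiv n_{12}\pmod2$, where $n_{12}$ is the number of pairs formed by a $1$-step and a later $2$-step.

Repeat the computation with the chain $v'_j=w_0v_{t-j}$. Since $\mathrm h\circ w_0=-\mathrm h$, the $1$-steps and $2$-steps now occur in the reverse order. So $b(0)\equiv n_1n_2-n_{12}\pmod 2$. This is a contradiction, because $n_1n_2$ is odd.
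\end{proof}

\begin{prop}\label{prop-simplex}
If $\xi$ is nonsingular, then $\Sigma(\xi)$ is the set of faces of one orbit.
\end{prop}
\begin{proof}
We use induction on $r$. The set $\Sigma(\xi)$ is closed under taking faces. If it contains no vertex, it is $\{O_0\}$.

Let $O_1=(A_1,\iota_1)$ be a vertex in $\Sigma(\xi)$. The orbits having $O_1$ as a face are those meeting the component of $\CB^{A_1}$ given by $\iota_1$. They are thus the images of the orbits of the pair $(G_{A_1}/A_1,H_{A_1}/A_1)$, whose maximal torus we identify with $T/T_{O_1}$. An orbit mapping to $O$ has torus $T_O/T_{O_1}$. This map preserves faces, since $\delta(A/A_1)=\delta(A)-1$. Moreover, $\xi$ descends to a nonsingular parameter of the smaller pair. By induction there is $\widehat O_1\in\Sigma(\xi)$ whose faces include every member of $\Sigma(\xi)$ that has $O_1$ as a face.

Let $O_2$ be another vertex in $\Sigma(\xi)$. By Lemma \ref{lem-two}, $O_2$ is a face of $\widehat O_1$. So $\widehat O_1$ is a face of $\widehat O_2$, and by symmetry they are equal. Every member of $\Sigma(\xi)$ other than $O_0$ has a vertex, so it is a face of this common orbit.
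\end{proof}

\subsection{Conclusion}
The following is a form of the period formula of \cite{S1}. We derive it in our notation, for all $q$.

\begin{prop}\label{prop-sum}
For every pair $(w,\xi)$ with $\xi\circ wF=\xi$, we have $\mathrm P(w,\xi)=\sum_O\varepsilon_O$. The sum is over the $O\in\Sigma(\xi)$ with $wF(O)=O$, and the sign is defined by $\Pi_O\circ\sigma=\varepsilon_O\Pi_O$.
\end{prop}
\begin{proof}
By \eqref{eq-zero}, the value at $0$ of $I_s$ sends $f_O$ to $\pm f_{sO}$, plus terms with smaller torus. The sign is negative exactly when $O$ is the open part of a line of type T. This holds exactly when $\alpha$ is trivial on $T_O$: triviality excludes type G, and it forces $sO=O$, which excludes the other cases.

So $O$ contributes to the trace of $F^*I_w$ only if $wF(O)=O$. Following a reduced word for $w$, its contribution is $(-1)^j$, where $j$ counts the roots $\beta>0$ with $\beta\circ w<0$ that are trivial on $T_O$. There are $l(w)$ roots $\beta>0$ with $\beta\circ w<0$, and this condition is equivalent to $\beta\circ\sigma<0$. Hence $(-1)^{l(w)-j}=\varepsilon_O$. Apply Proposition \ref{prop-trace}.
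\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(b)]
By Proposition \ref{prop-simplex} and Lemma \ref{lem-boolean}, $\Theta_\xi=\{\pm\lambda_1,\dots,\pm\lambda_k\}$ with the $\lambda_i$ linearly independent. The members of $\Sigma(\xi)$ are orbits $O_J$, one for each subset $J\subset\{1,\dots,k\}$, where $T_{O_J}$ is generated by the images of the $\lambda_i$ with $i\in J$.

The automorphism $\sigma$ acts on the $\lambda_i$ by a signed permutation. It is clear that $wF(O_J)=O_J$ exactly when $J$ is a union of its cycles. For a cycle $C$, let $\varepsilon(C)$ be the product of the signs along $C$. By Lemma \ref{lem-boolean}, $\varepsilon_{O_J}$ is the sign by which $\sigma$ multiplies $\prod_{i\in J}x_i$. This sign is $\prod_{C\subset J}\varepsilon(C)$. Proposition \ref{prop-sum} gives
$$\mathrm P(w,\xi)=\prod_C\bigl(1+\varepsilon(C)\bigr).$$
A cycle with $\varepsilon(C)=-1$ gives one $\sigma$-orbit in $\Theta_\xi$, stable under negation. A cycle with $\varepsilon(C)=1$ gives two opposite orbits. This is the stated formula.
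\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-rate}]
We use (D2) and Theorem \ref{thm-main} over $\mathbb F_{q^n}$. A series with label outside $\Delta$ consists of one character, of multiplicity one.

Discard the $\xi$ that kill some $T_O$ of dimension at least two, or that are trivial on two linearly independent elements among the coroots and $\Theta$. They form a closed set of codimension at least two, and the sizes of the series are bounded. So we lose only $O(q^{n(r-2)})$ characters. We claim that each remaining series with label in $\Delta$ contains exactly one $\pi$ with $\mathrm m(\pi)\ne1$.

If $\xi$ is nonsingular, the series is a single character, of multiplicity $0$ or $2$. Otherwise $\xi$ is trivial on exactly one pair of coroots $\pm\alpha^\vee$, and we may assume that $\alpha$ is simple. Two elements $w$ and $sw$ of $W$ are then attached to $\xi$. The series is $\{\rho_\xi,\rho'_\xi\}$, and the two values of $\mathrm P$ are $\mathrm m(\rho_\xi)\pm\mathrm m(\rho'_\xi)$. If $\Theta_\xi=\emptyset$, the multiplicities are $1$ and $0$.

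If $\Theta_\xi\ne\emptyset$, its elements $\lambda$ are proportional to $\alpha^\vee$, so $\mathrm h(s\lambda)=-\mathrm h(\lambda)$. By Lemma \ref{lem-vertex}, $\Sigma(\xi)=\{O_0,O^+,O^-\}$, where $O^\pm$ are the special orbits of the $\alpha$-lines meeting $O_0$. They have the same torus, and $s$ exchanges them. So one of $wF^n$ and $swF^n$ exchanges them, and the other fixes both. By Proposition \ref{prop-sum}, the two values of $\mathrm P$ are $1$ and $1\pm2$. Hence $\mathrm m(\rho'_\xi)=1$ and $\mathrm m(\rho_\xi)\in\{0,2\}$. This proves the claim.

By the Lang--Weil estimate, $\#\Delta^{F^n}=(c_n+o(1))q^{n(r-1)}$. By Lemma \ref{lem-generic}, $G^{F^n}$ has $q^{nr}(1+o(1))$ irreducible characters. The corollary follows.
\end{proof}

\begin{thebibliography}{CST}

\bibitem[Bo]{Bo} C. Bonnaf\'e, \emph{Sur les caract\`eres des groupes r\'eductifs finis \`a centre non connexe: applications aux groupes sp\'eciaux lin\'eaires et unitaires}, Ast\'erisque 306 (2006).

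\bibitem[CST]{CST} F. Chen, F. Shi and S. Tan, \emph{Almost multiplicity-one property of spherical varieties over finite fields}, arXiv preprint, July 2026.

\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[DM]{DM} F. Digne and J. Michel, \emph{Fonctions $L$ des vari\'et\'es de Deligne--Lusztig et descente de Shintani}, M\'em. Soc. Math. France 20 (1985).

\bibitem[Kn]{Kn} F. Knop, \emph{On the set of orbits for a Borel subgroup}, Comment. Math. Helv. 70 (1995), 285--309.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Symmetric spaces over a finite field}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 57--81.

\bibitem[LV]{LV} G. Lusztig and D. Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. 71 (1983), 365--379.

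\bibitem[MS]{MS} J. G. M. Mars and T. A. Springer, \emph{Hecke algebra representations related to spherical varieties}, Represent. Theory 2 (1998), 33--69.

\bibitem[Ree]{Ree} M. Reeder, \emph{On the restriction of Deligne--Lusztig characters}, J. Amer. Math. Soc. 20 (2007), 573--602.

\bibitem[Res]{Res} N. Ressayre, \emph{About Knop's action of the Weyl group on the set of orbits of a spherical subgroup in the flag manifold}, Transform. Groups 10 (2005), 255--265.

\bibitem[Ri]{Ri} R. W. Richardson, \emph{Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. 9 (1977), 38--41.

\bibitem[Sa]{Sa} Y. Sakellaridis, \emph{Spherical functions on spherical varieties}, Amer. J. Math. 135 (2013), 1291--1381.

\bibitem[S1]{S1} F. Shi, \emph{Periods of Deligne--Lusztig characters associated to spherical varieties}, arXiv:2409.16853.

\bibitem[S2]{S2} F. Shi, \emph{Twisted periods of Deligne--Lusztig characters on spherical varieties, shifted cotangent bundles, and twisted little Weyl groups}, arXiv:2612.42085.

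\bibitem[WZ]{WZ} C. Wan and L. Zhang, \emph{Multiplicities for strongly tempered spherical varieties}, arXiv:2204.07977.

\end{thebibliography}

\end{document}
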